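\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ind}{{\bf 1}}

\title{The $\Lambda$-coalescents obtained by pruning a random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Delmas obtained the jump chain of the $\beta(1+\alpha,1-\alpha)$-coalescent, $1/2\le\alpha<1$, by pruning a stable tree. They conjectured that a time change gives the coalescent itself. We prove this conjecture with an explicit clock, and we find all the coalescents and all the trees for which such a statement holds. We allow any random tree, any random cutting rates and any non-anticipating time change. Apart from the star-shaped case, a $\Lambda$-coalescent is obtained by pruning if and only if $\Lambda$ is a $\beta(a,b)$ measure with $3/2\le a<2$ and $a+b\ge 2$, plus an explicit atom at $1$ which vanishes exactly when $a+b=2$. If one tree serves for all sample sizes, then it has the shape of a stable tree or of a stable forest. We also show that only $\beta$-coalescents, possibly with an atom at $1$, and their degenerate limits can arise when the tree is replaced by an arbitrary random family of sets with independent exponential clocks.
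\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}
Goldschmidt and Martin \cite{gm} showed that cutting the edges of a random recursive tree produces the Bolthausen--Sznitman coalescent. Abraham and Delmas then obtained the jump chain of the $\beta(3/2,1/2)$-coalescent from a uniform binary tree \cite{ad13}, and that of the $\beta(1+\alpha,1-\alpha)$-coalescent, $\alpha\in[1/2,1)$, from a stable Galton--Watson (GW) tree \cite{ad15}. Pitters \cite{pitters} studied a lifting of preferential attachment trees in connection with the $\beta(1/2,1/2)$-coalescent. Each of these works starts from one particular tree. We ask which coalescents, and which trees, can appear in such a construction.

Let $\Lambda$ be a non-zero finite measure on $[0,1]$. When the $\Lambda$-coalescent \cite{pitman,sagitov} has $m$ blocks, any $k$ of them merge at rate $\lambda_{m,k}$. We set, for $2\le k\le m$:
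\[
\lambda_{m,k}=\int x^{k-2}(1-x)^{m-k}\,\Lambda(dx),\qquad
\lambda_m=\sum_{k=2}^m\binom mk\lambda_{m,k},\qquad
p_{m,k}=\frac{\lambda_{m,k}}{\lambda_m}\cdot
\]
We write $[n]=\{1,\dots,n\}$ and $(x)_j=x(x+1)\cdots(x+j-1)$.

A \emph{cutting scheme} on a finite set $V$ is a random family $\mu=(\mu(S),\,S\subset V,\,|S|\ge2)$ of non-negative real numbers. Given $\mu$, the sets $S$ carry independent exponential clocks with parameters $\mu(S)$. We start from the partition of $V$ into singletons. When the clock of $S$ rings, all the blocks which meet $S$ merge. This defines the \emph{pruning process} $\Pi=(\Pi(\theta),\theta\ge0)$.

The sets with $\mu(S)>0$ are the \emph{clades}, and $\ch$ denotes their collection. We call $\mu$ a \emph{weighted tree}, with \emph{shape} $\ch$, if any two clades are nested or disjoint. This covers the pruning of a leaf-labeled tree at its nodes or along its edges, with arbitrary random rates. In \cite{ad15}, a node with $k$ children has weight $k-1$.

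An \emph{infinite weighted tree} is a sequence of weighted trees $\mu_n$ on $[n]$ such that:
\[
\mu_n(S)=\mu_{n+1}(S)+\mu_{n+1}(S\cup\{n+1\}),\qquad S\subset[n],\ |S|\ge2 .
\]
The pruning processes $\Pi^{[n]}$ can then be coupled as the restrictions of one process on the partitions of $\N^*$. The main example comes from a random real tree with a sampling measure and a pruning measure, as in \cite{lvw}. One samples points $U_1,U_2,\ldots$, and $\mu_n(S)$ is the pruning measure of the set of points whose descendants among $U_1,\dots,U_n$ are exactly those indexed by $S$.

We say that $\Pi$ is a \emph{time change of the $\Lambda$-coalescent} if
\[
\Pi(R(t))=\tilde\Pi(t),\qquad t\ge0,
\]
where $\tilde\Pi$ is a $\Lambda$-coalescent started from singletons and Markov with respect to some filtration $(\cg_t)$, and $R$ is continuous, strictly increasing and $(\cg_t)$-adapted, with $R(0)=0$. The speed may thus depend on the whole past and on extra randomness.

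\subsection{Main result}
Let $\alpha\in(-1,1)$ and $\kappa\ge0$ with $1+\alpha\kappa\ge0$. We call such a pair \emph{admissible}. With $B$ the beta function, we set $a=1+\alpha$, $b=1-\alpha+\alpha\kappa$ and:
\begin{equation}\label{eq:Lambda}
\Lambda_{\alpha,\kappa}(dx)=x^{a-1}(1-x)^{b-1}\,dx+\frac{\kappa(1+\alpha\kappa)}{1-\alpha}\,B(a,b)\,\delta_1(dx).
\end{equation}
The measure of \cite{ad15} is $\Lambda_{\alpha,0}(dx)=(x/(1-x))^\alpha\,dx$. The star-shaped coalescent, $\Lambda=\delta_1$, is obtained from a tree with a single node, and we leave it aside.

\begin{theo}\label{th:main}
Assume that $\Lambda$ is not a multiple of $\delta_1$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $n$, there is a weighted tree on $[n]$ whose pruning process is a time change of the $\Lambda$-coalescent.
\item[(ii)] There is an infinite weighted tree such that every $\Pi^{[n]}$ is a time change of the $\Lambda$-coalescent.
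\item[(iii)] $\Lambda$ is a multiple of $\Lambda_{\alpha,\kappa}$ for some $\alpha\in[1/2,1)$ and $\kappa\ge0$.
\end{itemize}
\end{theo}

In (i), no exchangeability, branching property, moment condition or consistency in $n$ is assumed. Among the measures without an atom at $1$, the family of \cite{ad15} is therefore the complete list, and its threshold $\alpha=1/2$ cannot be lowered by any choice of weighted tree. The representations with $\kappa>0$ appear to be new. They give every $\beta(a,b)$-coalescent with $3/2\le a<2$ and $a+b>2$, up to an independent exponential time at which all blocks merge.

\begin{rem}
Some condition on the time change is needed. Fix $n$. Any sequence of mergers is followed with probability close to $1$ if we give rapidly decreasing weights to the nodes of its genealogical tree. So the laws of the jump chains of weighted trees form a dense convex subset of the simplex of all laws on such sequences. This subset contains the relative interior, and hence the jump chain of every $\Lambda$ with $\Lambda((0,1))>0$.

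On the other hand, with the weights $k-1$ of \cite{ad15}, the total rate is $m-1$ when $m$ blocks remain. For that rule, applied to any random tree, having the right jump chain already implies being a time change.
\end{rem}

\subsection{The time change}
Let $\alpha\in[1/2,1)$, and let $\N$ be the excursion measure of the L\'evy tree with branching mechanism $\lambda^{1/\alpha}$, see \cite{dlg}. Its total mass $\sigma$ satisfies $\N[1-e^{-\lambda\sigma}]=\lambda^\alpha$. The pruning measure is $\sum_x\Delta_x\delta_x$ if $\alpha>1/2$, where $\Delta_x$ is the mass of the node $x$. It is twice the length measure if $\alpha=1/2$.

Let $\P_r$ be the law of the forest obtained by gluing at their roots the atoms of a Poisson measure with intensity $r\N$. The common root receives pruning measure $r$. We set:
\[
\M_0=\N,\qquad \M_\kappa=\frac1{\Gamma(\kappa)}\int_0^\infty r^{\kappa-2}\,\P_r\,dr\quad\text{for }\kappa>0 .
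\]
The \emph{stable forest} with parameters $(\alpha,\kappa)$ has law $\M^{(1)}_\kappa$, which is $\M_\kappa$ conditioned on $\sigma=1$. For $\kappa=0$ it is the normalized stable tree.

Sampling leaves from the mass measure gives an infinite weighted tree, with pruning process $\Pi$ on $\N^*$. Let $\sigma_\theta$ be the mass which has not been cut off by time $\theta$. Let $\zeta$ be the time at which the root is cut, so that $\zeta=\infty$ if $\kappa=0$.

\begin{theo}\label{th:clock}
Under $\M^{(1)}_\kappa$, the clock
\begin{equation}\label{eq:clock}
L(\theta)=\frac{1-\alpha}{\Gamma(1+\alpha)}\int_0^\theta\sigma_s^\alpha\,ds
\end{equation}
is strictly increasing on $[0,\zeta)$, and $L(\infty)=\infty$ if $\kappa=0$. Let $R$ be its inverse, continued with slope $1$ after $L(\zeta)$ if $\kappa>0$. Then $(\Pi(R(t)),t\ge0)$ is a $\Lambda_{\alpha,\kappa}$-coalescent on $\N^*$, and $R$ is adapted to its filtration.
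\end{theo}

The case $\kappa=0$ proves the conjecture of \cite[Remark 1.4]{ad15}. The form of \eqref{eq:clock} is suggested by Lamperti's transformation of the tagged fragment in Miermont's self-similar fragmentation \cite{miermont}.

\subsection{Uniqueness of the tree}
The metric of a real tree plays no role in the pruning, and the pruning measure can be multiplied by an independent random constant. The shape, however, is determined.

\begin{theo}\label{th:unique}
Let $\alpha\in[1/2,1)$ and $\kappa\ge0$. Let $(\mu_n)$ be an infinite weighted tree such that every $\Pi^{[n]}$ is a time change of the $\Lambda_{\alpha,\kappa}$-coalescent. Then, for every $n$, the shape of $\mu_n$ is distributed as the shape spanned by $n$ random leaves of the stable forest with parameters $(\alpha,\kappa)$.
\end{theo}

In particular, the stable trees, including the Brownian tree, are the only trees whose pruning gives a $\Lambda$-coalescent with $\Lambda(\{1\})=0$.

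The closest result we know is that of Birkner et al.\ \cite{seven}. They single out the stable mechanisms among continuous state branching processes by asking that the genealogy be a time-changed $\Lambda$-coalescent; see \cite{hjp} for a recent time change of this kind. H\'enard \cite{henard} observed that the $\beta(2-a,a)$ family is characterized by a factorization of the rates of the fixation line. In Theorems \ref{th:main} and \ref{th:unique}, no branching structure or factorization is assumed.

\subsection{Other cutting procedures}
The construction of \cite{gm} is a cutting scheme whose clades overlap: a clade consists of a sub-tree together with the parent of its root. The first part of our argument applies to every scheme.

\begin{theo}\label{th:scheme}
Assume that for every $n$ there is a cutting scheme on $[n]$ whose pruning process is a time change of the $\Lambda$-coalescent. Then either $\Lambda((0,1))=0$, or $\Lambda$ is a multiple of $\Lambda_{\alpha,\kappa}$ for an admissible pair $(\alpha,\kappa)$.
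\end{theo}

If $\Lambda(\{1\})=0$, this leaves only Kingman's coalescent and the $\beta(a,b)$-coalescents with $a+b\in\{1,2\}$. Theorem \ref{th:scheme} is only a necessary condition. The case $\alpha=0$ is realized in \cite{gm}, and we do not decide here which other values $\alpha<1/2$ are realized by schemes that are not trees.

\subsection{Organization of the paper}
Section \ref{sec:discrete} treats the pruning of discrete stable forests, and Section \ref{sec:continuum} deduces Theorem \ref{th:clock}. Section \ref{sec:tools} expresses the time change assumption in terms of the weights. Theorems \ref{th:scheme}, \ref{th:main} and \ref{th:unique} are proved in Sections \ref{sec:scheme}, \ref{sec:main} and \ref{sec:unique}.

\section{Pruning of discrete stable forests}\label{sec:discrete}

\subsection{Computation of the coalescence rates}

\begin{lem}\label{lem:rates}
Let $\Lambda=x^{a-1}(1-x)^{b-1}dx+c\,\delta_1$ with $a,b>0$ and $c\ge0$. Set $g_m=\Gamma(m-1+b)/\Gamma(m-2+a+b)$ for $m\ge2$. Then $\lambda_m/g_m$ is an affine function of $m$ for large $m$ if and only if $\Lambda=\Lambda_{\alpha,\kappa}$ for an admissible pair. In that case, for all $m\ge2$:
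\begin{equation}\label{eq:rho}
\rho_m\lambda_m=m-1+\kappa,\qquad\text{where}\quad \rho_m=\frac{1-\alpha}{\Gamma(a)\,g_m}\cdot
\end{equation}
\end{lem}

\begin{proof}
From $\lambda_m=\int\bigl(1-(1-x)^m-mx(1-x)^{m-1}\bigr)x^{-2}\Lambda(dx)$, we get:
\[
\lambda_{m+1}-\lambda_m=m\lambda_{m+1,2}=\frac{m\,\Gamma(a)\,g_m}{m-2+a+b}\cdot
\]
We have $g_{m+1}/g_m=(m-1+b)/(m-2+a+b)$. So the sequence $g_m(um+v)$ satisfies this recursion at rank $m$ if and only if:
\[
u(2-a)m+u(b-1)-(a-1)v=\Gamma(a)\,m .
\]
Suppose that $\lambda_m=g_m(um+v)$ for large $m$. Then $u(2-a)=\Gamma(a)$ and $u(b-1)=(a-1)v$. The recursion then holds at every rank, so $\lambda_m=g_m(um+v)$ for all $m\ge2$. Positivity of $\lambda_m$ gives $u>0$, hence $a<2$.

Put $\alpha=a-1$ and $\kappa=1+v/u$. We obtain $b=1-\alpha+\alpha\kappa$ and \eqref{eq:rho}. At $m=2$, this reads:
\[
B(a,b)+c=B(a,b)\,\frac{b(1+\kappa)}{1-\alpha},\qquad\text{that is}\qquad c=B(a,b)\,\frac{\kappa(1+\alpha\kappa)}{1-\alpha}\cdot
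\]
The first equality gives $\kappa>-1$. Then $c\ge0$ forces $\kappa\ge0$ and $1+\alpha\kappa\ge0$.

Conversely, for $\Lambda_{\alpha,\kappa}$, the two sequences $\lambda_m$ and $(m-1+\kappa)/\rho_m$ agree at $m=2$ and satisfy the same recursion.
\end{proof}

In particular, for $\Lambda_{\alpha,\kappa}$ and $m\ge3$:
\begin{equation}\label{eq:p2}
p_{m,2}=\frac{1-\alpha}{(m-2+b)(m-1+\kappa)}\cdot
\end{equation}

\subsection{The discrete forest}
Let $\alpha\in[1/2,1)$ and $\kappa\ge0$. We define $w_k$ and $\hat w_j$ by:
\[
\phi(y)=y-1+(1-\alpha y)^{1/\alpha}=\sum_{k\ge2}w_k\frac{y^k}{k!},\qquad \hat w_j=\alpha^{j-1}(\kappa)_{j-1}\quad(j\ge1).
\]
The numbers $w_k=(1-\alpha)(2\alpha-1)\cdots((k-1)\alpha-1)$ are non-negative.

Our trees are rooted, unordered and leaf-labeled, and each internal node $v$ has $k_v\ge2$ children. A \emph{forest} on $V$ consists of $j\ge1$ such trees, whose leaf sets partition $V$, joined to an additional root. We give mass $\prod_vw_{k_v}$ to a tree and mass $\hat w_j\prod_vw_{k_v}$ to a forest, where the additional root is omitted from the product. Let $z_n$ and $Z_n$ be the total masses of the trees and of the forests on $[n]$.

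The series $H(x)=\sum z_nx^n/n!$ solves $H=x+\phi(H)$, so $H(x)=(1-(1-x)^\alpha)/\alpha$. The derivative of $\sum Z_nx^n/n!$ is $(1-\alpha H)^{-\kappa}H'=(1-x)^{-b}$. Hence:
\[
z_n=(1-\alpha)_{n-1},\qquad Z_n=(b)_{n-1}.
\]
Let $\bP_V$ be the probability on forests on $V$ which is proportional to their mass. We give weight $k_v-1$ to each internal node $v$, and weight $j-1+\kappa$ to the additional root. Identifying a node with its set of leaves, and adding weights if two nodes have the same set, we get a weighted tree.

For $A\subsetneq V$, we write $V/A$ for the set $V$ with $A$ collapsed to one point. If $|V|=n$ and $|A|=k\ge2$, the product form of the mass gives:
\begin{equation}\label{eq:q}
\bP_V(A\in\ch)=q_{n,k}:=\frac{z_kZ_{n-k+1}}{Z_n}\cdot
\end{equation}
Given $A\in\ch$, the forest with $A$ collapsed has law $\bP_{V/A}$. Notice that $q_{n,1}=1$.

\begin{prop}\label{prop:discrete}
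Under $\bP_{[n]}$, the pruning process is a Markov chain with rates $\rho_m\lambda_{m,k}$, where $\lambda_{m,k}$ refers to $\Lambda_{\alpha,\kappa}$. Its total rate is $m-1+\kappa$. With $c_k=(1-\alpha)(1+\alpha)_{k-2}$, we have:
\begin{equation}\label{eq:gibbs}
\rho_m\lambda_{m,k}=c_k\,\frac{Z_{m-k+1}}{Z_m}\qquad\text{for $k<m$, and also for $k=m$ if $\kappa=0$.}
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{eq:gibbs} follows from the beta integral for $\lambda_{m,k}$.

The weights of a forest with $m$ leaves add up to $m-1+\kappa$. So the first cut occurs after an exponential time with this parameter, independent of the forest and of the node which is cut.

Let $c'_k$ be the sum, over the trees on $[k]$, of the mass times the weight of the top node. The exponential generating function of $(c'_k)$ is $H\phi'(H)-\phi(H)$. Since $\phi'(H)=1-(1-x)^{1-\alpha}$, its derivative is $(1-\alpha)\bigl((1-x)^{-\alpha}-1\bigr)/\alpha$. Hence $c'_k=c_k$.

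Let $|A|=k<m$, and let $\mathbf f$ be a forest on $[m]/A$. The first cut merges $A$ and leaves $\mathbf f$ with probability:
\[
\frac{c_k\,\mathrm{mass}(\mathbf f)}{Z_m\,(m-1+\kappa)}\cdot
\]
So $A$ merges at the rate \eqref{eq:gibbs}, and the remaining forest then has law $\bP_{[m]/A}$. By \eqref{eq:rho}, the rate of the total merger is $\rho_m\lambda_{m,m}$. We conclude by induction on the number of leaves.
\end{proof}

For $\kappa=0$, this is Theorem 1.1 of \cite{ad15}.

\section{Pruning of continuum stable forests and proof of Theorem \ref{th:clock}}\label{sec:continuum}

\subsection{Sampling from the forest}
Let $M$ be the number of points of a Poisson sample whose intensity is the mass measure. We use the following known facts.
\begin{itemize}
\item[(a)] Multiplying the mass measure by $u$ and the distances by $u^{1-\alpha}$ multiplies the pruning measure by $u^\alpha$, and sends $\N$ to $u^\alpha\N$, see \cite{dlg,miermont}.
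\item[(b)] Under $\N[\,\cdot\mid M\ge1]$, the sample spans a GW tree with offspring generating function $s+\alpha(1-s)^{1/\alpha}$. Its internal nodes are marked at independent times, with tail $(1+\theta)^{1-k}$ for a node with $k$ children. Here a mark on the edge below a node counts as a mark on that node. This is \cite[Lemma 4.2]{ad15}, which rests on \cite[Theorem 3.2.1]{dlg} and \cite{adh}. For $\alpha=1/2$, the marks are read off directly, since the edge lengths are independent exponential variables with parameter $2$.
\item[(c)] Under $\N$, the pruned tree is a L\'evy tree, see \cite[Theorem 1.1]{adv}. In particular it has positive mass.
\end{itemize}

By (a), scaling sends $\P_r$ to $\P_{ru^\alpha}$, and thus $\M_\kappa$ to $u^{1-b}\M_\kappa$. Moreover $\M_\kappa[\sigma e^{-\sigma}]=\alpha$. So $\M_\kappa$ factorizes: the mass $\sigma$ has a distribution proportional to $u^{b-2}du$, and the forest rescaled to mass $1$ has a fixed law. This law is $\M_\kappa^{(1)}$.

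\begin{lem}\label{lem:gamma}
Under $\M_\kappa^{(1)}$, the shape spanned by $n$ random leaves has the same law as under $\bP_{[n]}$. Let $G_n$ be an independent gamma variable with parameter $n+b-1$. Then $\bigl(\Pi^{[n]}(G_n^\alpha(e^t-1)),\,t\ge0\bigr)$ is the Markov chain of Proposition \ref{prop:discrete}.
\end{lem}

\begin{proof}
Let $\kappa>0$. Under $\P_r$, the number $j$ of trees hit by the sample is Poisson with mean $r$, and these trees are independent with law $\N[\,\cdot\mid M\ge1]$. We integrate over $r$. The value $j\ge1$ gets mass $(\kappa)_{j-1}/j!$, and given $j$, the variable $r$ is gamma with parameter $j-1+\kappa$, independent of the trees. So the root is cut at a time with tail $(1+\theta)^{-(j-1+\kappa)}$. For $\kappa=0$ we simply have $j=1$.

The generating function in (b) equals $\alpha+\alpha\phi(s/\alpha)$. Since $\sum_v(k_v-1)=n-j$, a plane forest with $n$ leaves and $j$ trees has $\M_\kappa$-measure:
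\[
\frac{(\kappa)_{j-1}}{j!}\,\alpha^n\prod_v\frac{\alpha^{1-k_v}w_{k_v}}{k_v!}=\alpha\,\frac{\hat w_j}{j!}\prod_v\frac{w_{k_v}}{k_v!}\cdot
\]
We label the leaves uniformly and forget the order. Under $\M_\kappa[\,\cdot\mid M=n]$, the resulting forest has law $\bP_{[n]}$. In the time $t=\log(1+\theta)$, its clocks are exponential with the weights of Section \ref{sec:discrete}.

Under the same measure, $\sigma$ is distributed as $G_n$ and is independent of the rescaled forest. By (a), pruning the forest up to time $\theta$ amounts to pruning the rescaled forest up to time $\sigma^\alpha\theta$.
\end{proof}

\begin{rem}
The factor $G_n^\alpha$ is absent from Corollaries 4.4 and 4.5 of \cite{ad15}, which we do not use. It has no effect on jump chains, but it is needed for the clock.
\end{rem}

\subsection{Proof of Theorem \ref{th:clock}}
We couple the $G_n$ so that $G_n/n\to1$ a.s. Let $N_n(s)$ be the number of blocks of $\Pi^{[n]}(s)$. We extend the formula for $\rho_m$ to $m=1$, and set:
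\[
L_n(\theta)=\int_0^\theta\frac{\rho_{N_n(s)}}{G_n^\alpha+s}\,ds .
\]
By Lemma \ref{lem:gamma}, the process $\Pi^{[n]}\circ L_n^{-1}$ is a $\Lambda_{\alpha,\kappa}$-coalescent on $[n]$.

Fix $k$, and let $\theta_1<\theta_2<\cdots$ be the jump times of $\Pi^{[k]}$. The $\Lambda$-coalescent is consistent under restriction. So, for every $n\ge k$, the finite sequence $\bigl(L_n(\theta_i),\Pi^{[k]}(\theta_i)\bigr)_i$ is distributed as the jump times and states of the $\Lambda_{\alpha,\kappa}$-coalescent on $[k]$.

At time $s$, the sampled leaves which have not been cut off are singletons, and they have frequency $\sigma_s$. The others lie in countably many removed sub-trees, so they form $o(n)$ blocks. Thus $N_n(s)/n\to\sigma_s$ a.s. By Stirling's formula, $\rho_m\sim(1-\alpha)m^\alpha/\Gamma(1+\alpha)$. Fubini's theorem and dominated convergence show that a.s.\ $L_n(\theta)\to L(\theta)$ for all $\theta$. Therefore $\bigl(L(\theta_i),\Pi^{[k]}(\theta_i)\bigr)_i$ is also distributed as the jump times and states of the coalescent on $[k]$.

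By (c) and scaling, $\sigma_s>0$ for $s<\zeta$, so $L$ is strictly increasing on $[0,\zeta)$. Suppose that $\kappa=0$. Then $L(\infty)$ is at least the absorption time of the coalescent on $[k]$, for every $k$. Since $\int x^{-1}\Lambda_{\alpha,0}(dx)<\infty$, the coalescent on $\N^*$ has singletons at all times \cite{pitman}. These absorption times thus tend to infinity, and $L(\infty)=\infty$.

All the $\theta_i$ are at most $\zeta$, so $\tilde\Pi=\Pi\circ R$ is a $\Lambda_{\alpha,\kappa}$-coalescent. Until $\tilde\Pi$ has a single block, we have:
\[
R(t)=\frac{\Gamma(1+\alpha)}{1-\alpha}\int_0^t\tilde\sigma_s^{-\alpha}\,ds,
\]
where $\tilde\sigma_s$ is the limit of $1/n$ times the number of blocks of $\tilde\Pi^{[n]}(s)$. Hence $R$ is adapted. \qed

\section{Time changes and total weights}\label{sec:tools}

\subsection{$\Lambda$-schemes}
Let $\mu$ be a cutting scheme. For a partition $\pi$, let $W(\pi)$ be the total weight of the sets which are not contained in a block of $\pi$. Given $\mu$, the pruning process is a Markov chain which leaves $\pi$ at rate $W(\pi)$. We denote its jump chain by $(\Pi_j)$, and set $W_j=W(\Pi_j)$.

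We call $\mu$ a \emph{$\Lambda$-scheme} if the chain a.s.\ ends with a single block and if, for every $j$ and every partition $\pi'$, as long as $\Pi_j$ has at least two blocks:
\begin{equation}\label{eq:scheme}
\P\bigl(\Pi_{j+1}=\pi'\bigm|\Pi_0,\dots,\Pi_j,\,W_0,\dots,W_j\bigr)=p(\Pi_j,\pi').
\end{equation}
Here $p$ is the transition matrix of the jump chain of the $\Lambda$-coalescent.

\begin{lem}\label{lem:na}
If the pruning process of $\mu$ is a time change of the $\Lambda$-coalescent, then $\mu$ is a $\Lambda$-scheme.
\end{lem}

\begin{proof}
Let $T_1<T_2<\cdots$ be the jump times of $\tilde\Pi$, with $T_0=0$. Those of $\Pi$ are the $R(T_i)$. For a bounded measurable $f$, the process
\[
s\mapsto\ind_{\{T_j<s\le T_{j+1}\}}\,f\bigl(\Pi_0,\dots,\Pi_j,R(T_1),\dots,R(T_j),R(s)\bigr)
\]
is predictable. The compensation formula shows that, given $\Pi_0,\dots,\Pi_j$ and the holding times $\tau_0,\dots,\tau_j$ of $\Pi$, the state $\Pi_{j+1}$ has law $p(\Pi_j,\cdot)$.

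Given $\mu$ and the jump chain, the $\tau_i$ are independent exponential variables with parameters $W_i$. Fix values for $\Pi_0,\dots,\Pi_j$, and let $E$ be the corresponding event. Testing against $\{\tau_i>t_i,\ i\le j\}$, we get for all $t_i\ge0$:
\[
\E\Bigl[\ind_E\,\bigl(\ind_{\{\Pi_{j+1}=\pi'\}}-p(\Pi_j,\pi')\bigr)\,e^{-\sum_{i\le j}t_iW_i}\Bigr]=0 .
\]
Injectivity of the Laplace transform gives \eqref{eq:scheme}.
\end{proof}

The class of $\Lambda$-schemes is stable under mixtures, under relabeling, and under division by $W_0$. We say that $\mu$ is \emph{normalized} if $W_0=1$.

Let $\mu$ be a normalized $\Lambda$-scheme on $[n]$. Let $A,B,C$ be disjoint sets, with sizes $i+1$, $j+1$ and $l+1$, all at least $2$. We write $W_A=1-\sum_{S\subset A}\mu(S)$ for the total weight left after $A$ has merged. The weight left after both $A$ and $B$ have merged is:
\begin{equation}\label{eq:add}
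W_{AB}=W_A+W_B-1 .
\end{equation}
Merging $A$ does not change the rate $\mu(B)$ at which $B$ merges. So \eqref{eq:scheme}, applied to the first three steps, gives $\E[\mu(A)]=p_{n,i+1}$ and, for measurable $F\ge0$:
\begin{align}
\E[\mu(A)\mu(B)F(W_A)]&=p_{n-i,j+1}\,\E[\mu(A)W_AF(W_A)],\label{eq:two}\\
\E[\mu(A)\mu(B)\mu(C)]&=p_{n-i-j,l+1}\,\E[\mu(A)\mu(B)W_{AB}].\label{eq:three}
\end{align}

\subsection{Collapsing a clade}
Let $\mu$ be a weighted tree and $A\subsetneq V$ a clade. We denote by $\mu/A$ the weighted tree induced on $V/A$, in which the subsets of $A$ are dropped. The next lemma allows us to condition on the inside of $A$, although the pruning process usually does not reveal it.

\begin{lem}\label{lem:collapse}
Let $\mu$ be a weighted tree and a normalized $\Lambda$-scheme, and let $A\subsetneq V$ with $|A|\ge2$. Let $G\ge0$ be a bounded function of $(\mu(S),S\subset A)$ which vanishes when $\mu(A)=0$, with $\E[G]>0$. Under the probability $G\,d\P/\E[G]$, the tree $\mu/A$ is a $\Lambda$-scheme.
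\end{lem}

\begin{proof}
The chain of $\mu/A$ ends with a single block, because $V$ is a.s.\ a clade. Denote this chain and its total weights by $(\Pi'_i,W'_i)$. Fix $j$, a partition $\pi'$ and a bounded function $f$ which vanishes when $\Pi'_j$ has one block. Set:
\[
\Xi=\E\Bigl[f\bigl((\Pi'_i,W'_i)_{i\le j}\bigr)\bigl(\ind_{\{\Pi'_{j+1}=\pi'\}}-p(\Pi'_j,\pi')\bigr)\Bigm|\mu\Bigr].
\]
We must show that $\E[G\,\Xi]=0$.

Let $\ch_A$ be the family of clades contained in $A$. Let $\tau=\{S_1,\dots,S_l\}$ be a possible value of $\ch_A$, listed by increasing size, with $S_l=A$. We prove that $\E[G\,\Xi;\,\ch_A=\tau]=0$ for every bounded function $G$ of the weights inside $A$. We use a downward induction on $|\tau|$.

Let $W^{(i)}$ be the total weight left after $S_1,\dots,S_i$ have merged, with $W^{(0)}=1$. Given $\mu$, the first $l$ mergers create $S_1,\dots,S_l$ with probability $\prod_i\mu(S_i)/W^{(i-1)}$. The chain then continues as the chain of $\mu/A$. So \eqref{eq:scheme} gives, for bounded $F$:
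\[
\E\Bigl[\Xi\;F(W^{(1)},\dots,W^{(l)})\prod_{i=1}^l\mu(S_i)\Bigr]=0 .
\]
The factor multiplying $\Xi$ is a bounded function of the weights inside $A$, and it vanishes unless $\ch_A\supset\tau$. By the induction hypothesis, the events $\{\ch_A=\tau'\}$ with $\tau'\supsetneq\tau$ contribute $0$. On $\{\ch_A=\tau\}$, we have $W^{(i-1)}-W^{(i)}=\mu(S_i)>0$. Thus $F$ is an arbitrary bounded function of the weights inside $A$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{th:scheme}}\label{sec:scheme}

Assume that $\Lambda((0,1))>0$, so that all the $\lambda_{m,k}$ are positive. By Lemma \ref{lem:na}, there is a $\Lambda$-scheme on $[n]$ for every $n$. We normalize it and relabel it by a uniform permutation. The expectations below then depend only on the sizes of the sets.

\subsection{Two disjoint mergers}
Set $M(r,s)=\int x^r(1-x)^s\Lambda(dx)$ and $Q(r,s)=M(r+1,s)/M(r,s)\in(0,1)$. For $|A|=i+1<n$, let $v_i=\E[\mu(A)W_A]/\lambda_{n-i}$, which is positive.

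The left side of \eqref{eq:two} with $F=1$ is symmetric in $A$ and $B$. Hence $\lambda_{n-i,j+1}v_i=\lambda_{n-j,i+1}v_j$, that is:
\[
\frac{v_j}{v_i}=\frac{M(j-1,\,n-i-j-1)}{M(i-1,\,n-i-j-1)},\qquad i,j\ge1,\quad i+j\le n-2 .
\]
Let $r\ge0$ and $s\ge2$. We take $n=2r+s+5$ and $i=r+1$. The identity $v_{i+2}/v_i=(v_{i+1}/v_i)(v_{i+2}/v_{i+1})$ becomes:
\[
Q(r,s)\,Q(r+1,s)=Q(r,s+1)\,Q(r+1,s-1).
\]
So $Q(r+1,s)/Q(r,s+1)$ does not depend on $s\ge1$. It follows that there are positive sequences $f$ and $h$, with $f(0)=1$, such that:
\[
Q(r,s)=\frac{f(r)}{h(r+s)},\qquad r\ge0,\ s\ge1 .
\]

We now argue as in Johnson's characterization of P\'olya urns, see \cite{zabell}. Since $M(r,s)=M(r+1,s)+M(r,s+1)$, the ratio $M(r+1,s+1)/M(r,s)$ can be computed in two ways:
\[
Q(r,s)\bigl(1-Q(r+1,s)\bigr)=\bigl(1-Q(r,s)\bigr)Q(r,s+1).
\]
This gives $h(N+1)-h(N)=f(r+1)-f(r)$ for all $N>r\ge0$. All these differences therefore equal one constant $\delta$, and $\delta\ge0$ because $f$ is positive. Thus:
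\[
Q(r,1)=\frac{1+\delta r}{h(1)+\delta r},\qquad\text{with } h(1)>1 .
\]
These are the ratios of successive moments of $(1-x)\Lambda(dx)$. This measure is a multiple of a Dirac mass in $(0,1)$ if $\delta=0$, and of a beta distribution if $\delta>0$. Recall that $\Lambda$ is finite. Up to a multiplicative constant, we obtain:
\[
\Lambda=\delta_{x_0}+c\,\delta_1\qquad\text{or}\qquad\Lambda=x^{a-1}(1-x)^{b-1}dx+c\,\delta_1,
\]
with $x_0\in(0,1)$, $a,b>0$ and $c\ge0$.

\subsection{Three disjoint mergers}
In both cases we can write $\lambda_{m,k}=g_m\bar c_k\bar Z_{m-k+1}/\bar Z_m$ for $k<m$. In the first case, $\bar c_k=x_0^{k-2}$ and $g_m=\bar Z_m=(1-x_0)^{m-1}$. In the second, $\bar c_k=\Gamma(k-2+a)$, $\bar Z_m=\Gamma(m-1+b)$, and $g_m$ is as in Lemma \ref{lem:rates}. With $\ell_m=\lambda_m/g_m$, we get:
\[
p_{m,k}=\frac{\bar c_k\,\bar Z_{m-k+1}}{\bar Z_m\,\ell_m},\qquad k<m .
\]
Let $n\ge9$ and $i,j,l\in\{1,2\}$. By \eqref{eq:two}, the ratio
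\[
K_1=\frac{\E[\mu(A)\mu(B)]}{\bar c_{i+1}\bar c_{j+1}\bar Z_{n-i-j}}
\]
does not depend on $j$. By symmetry, it is a positive constant. By \eqref{eq:three}, the ratio
\[
K_2=\frac{\E[\mu(A)\mu(B)\mu(C)]}{\bar c_{i+1}\bar c_{j+1}\bar c_{l+1}\bar Z_{n-i-j-l}}
=\frac{\E[\mu(A)\mu(B)W_{AB}]}{\bar c_{i+1}\bar c_{j+1}\bar Z_{n-i-j}\,\ell_{n-i-j}}
\]
does not depend on $l$. By symmetry, it is also a positive constant.

Next, \eqref{eq:two} with $F(w)=w$ and with $F=1$ shows that
\[
\xi_i=\frac{\E[\mu(A)\mu(B)W_A]}{\E[\mu(A)\mu(B)]}=\frac{\E[\mu(A)W_A^2]}{\E[\mu(A)W_A]}
\]
depends only on $i$. Using \eqref{eq:add}, we find:
\[
\frac{K_2}{K_1}\,\ell_{n-i-j}=\xi_i+\xi_j-1 .
\]
The choices $(i,j)=(1,1)$, $(1,2)$ and $(2,2)$ give $\ell_{n-2}+\ell_{n-4}=2\ell_{n-3}$. This holds for every $n\ge9$, so $\ell_m$ is affine for $m\ge5$.

In the first case, $\ell_m\ge\lambda_2(1-x_0)^{1-m}$ grows exponentially, which is impossible. In the second case, Lemma \ref{lem:rates} gives $\Lambda=\Lambda_{\alpha,\kappa}$ for an admissible pair. \qed

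\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Theorem \ref{th:clock} shows that (iii) implies (ii), and (ii) clearly implies (i). To prove that (i) implies (iii), we show that when $\alpha<1/2$ the tree would need more binary sub-trees than it can hold. We have $p_{m,2}>0$ for all $m$, since $\Lambda$ is not a multiple of $\delta_1$.

\begin{lem}\label{lem:cherry}
Let $\mu$ be a weighted tree and a $\Lambda$-scheme on $m\ge3$ points. For every pair $A$, we have $\P(A\in\ch)\ge(m-2)\,p_{m,2}$.
\end{lem}

\begin{proof}
We normalize $\mu$. For $m=3$, we have $\P(A\in\ch)\ge\E[\mu(A)]=p_{3,2}$.

Let $m\ge4$, and let $B$ be a pair disjoint from $A$. As $A$ is a pair, $\mu(A)=1-W_A$. So \eqref{eq:two}, with $F(w)=\ind_{\{w<1\}}/(1-w)$, gives:
\[
\E[\mu(B);\,A\in\ch]=p_{m-1,2}\,\E[1-\mu(A);\,A\in\ch]=p_{m-1,2}\bigl(\P(A\in\ch)-p_{m,2}\bigr).
\]
On the other hand, Lemma \ref{lem:collapse} with $G=\mu(B)$ allows us to apply the induction hypothesis to $\mu/B$:
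\[
\E[\mu(B);\,A\in\ch]\ge p_{m,2}\,(m-3)\,p_{m-1,2}.
\]
Comparing the two formulas gives the result.
\end{proof}

Assume (i). By Theorem \ref{th:scheme}, there are two cases. If $\Lambda$ is a multiple of $\Lambda_{\alpha,\kappa}$, then $m^2p_{m,2}$ converges to $\eta=1-\alpha$, by \eqref{eq:p2}. Otherwise $\Lambda=c_0\delta_0+c_1\delta_1$ with $c_0>0$, and $m^2p_{m,2}$ converges to $\eta=2$.

Fix $k\ge2$, let $n>k$, and consider the weighted tree on $[n]$ given by (i). There are $\binom nk(2k-3)!!$ binary trees whose leaves form a $k$-subset of $[n]$. Take one of them, and collapse its $k-1$ internal nodes one at a time, starting from the leaves. Each step collapses a pair. By Lemmas \ref{lem:cherry} and \ref{lem:collapse}, all its internal nodes are clades with probability at least:
\[
\prod_{m=n-k+2}^n(m-2)\,p_{m,2}\sim\Bigl(\frac\eta n\Bigr)^{k-1}\qquad\text{as }n\to\infty.
\]
Two distinct binary trees with $k$ leaves which both occur in $\ch$ have disjoint leaf sets. So at most $n/k$ of them occur. Taking expectations, dividing by $n$ and letting $n\to\infty$, we get:
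\[
\frac{(2k-3)!!}{k!}\,\eta^{k-1}\le\frac1k\cdot
\]
We take $k$-th roots and let $k\to\infty$, which gives $\eta\le1/2$. This excludes the second case, and gives $\alpha\ge1/2$ in the first. \qed

\section{Proof of Theorem \ref{th:unique}}\label{sec:unique}

In this section $\Lambda=\Lambda_{\alpha,\kappa}$ with $\alpha\in[1/2,1)$. We use the term \emph{$\Lambda$-tree} for a weighted tree which is a $\Lambda$-scheme. Normalizing does not change the shape, so we do it freely when applying Lemma \ref{lem:collapse}. Recall the definition \eqref{eq:q} of $q_{n,k}$.

\subsection{Probability of a clade}
A clade is only seen when its clock rings. We give it time to ring by conditioning on a long sequence of mergers outside it.

\begin{lem}\label{lem:clade}
There are numbers $\varepsilon_K\in[0,\infty]$, tending to $0$ as $K\to\infty$, with the following property. For every $\Lambda$-tree on $n$ points and every set $A$ with $|A|=k\ge2$ and $n-k\ge K\ge2$:
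\[
\bigl|\P(A\in\ch)-q_{n,k}\bigr|\le\varepsilon_K\,q_{n,k}.
\]
\end{lem}

\begin{proof}
Let $r=n-k+1$. Fix a sequence $\bh$ of $r-2$ binary mergers which gathers the complement of $A$ into one block. Set $p(\bh)=\prod_{m=3}^rp_{m,2}$. We call a merger \emph{inner} if it only involves blocks contained in $A$.

Let $E_j$ be the event that the first $r-2$ mergers which are not inner are those of $\bh$, and that $A$ consists of $j$ blocks when the last of them occurs. On $\{A\in\ch\}$, the mergers which are not inner are those of $\mu/A$. So Lemma \ref{lem:collapse} gives:
\[
\P\Bigl(A\in\ch,\ \bigcup_jE_j\Bigr)=\P(A\in\ch)\,p(\bh).
\]
In a weighted tree, every non-singleton block is a clade, so $E_1\subset\{A\in\ch\}$. Hence:
\begin{equation}\label{eq:sandwich}
\P(E_1)\le\P(A\in\ch)\,p(\bh)\le\sum_{j\ge1}\P(E_j).
\end{equation}

The events $E_j$ depend only on the jump chain. We may thus compute their probabilities with the Markov chain of Proposition \ref{prop:discrete}. Along a path in $E_j$, let $m''$ be the number of blocks in $A$, and let $m'-1$ be the number of other blocks. The total rate splits as $(m'-1+\kappa)+(m''-1)$. By \eqref{eq:gibbs}, the product of the jump rates is $Z_{j+1}/Z_n$ times one factor $c_i$ for each merger of $i$ blocks.

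We compare this with two independent chains. The first is the chain on $r$ points following $\bh$, for which the corresponding prefactor is $Z_2/Z_r$. The second is the chain with $\kappa=0$ on $A$, for which it is $z_j/z_k$. We obtain:
\[
\P(E_j)=p(\bh)\,q_{n,k}\,\frac{Z_{j+1}}{Z_2\,z_j}\;\P(N_{T_r}=j).
\]
Here $N_t$ is the number of blocks at time $t$ in the second chain. The variable $T_r$ is independent of $N$, and is a sum of independent exponential variables with parameters $m-1+\kappa$, $3\le m\le r$.

Let $\nu=1+\alpha\kappa$ and $\varphi(j)=j^\nu-1$. The ratio $Z_{j+1}/(Z_2z_j)$ equals $1$ for $j=1$, and is $O(j^\nu)$. So \eqref{eq:sandwich} gives:
\[
\bigl|\P(A\in\ch)/q_{n,k}-1\bigr|\le C\,\E[\varphi(N_{T_r})].
\]
Here and below, $C$ and $c$ denote positive constants depending only on $\alpha$ and $\kappa$.

For $\Lambda_{\alpha,0}$, the rate of the mergers which take $m$ blocks to at most $m/2$ blocks is bounded below, uniformly in $m\ge2$. Indeed, it is positive for each $m$, and it converges to $\int_{1/2}^1x^{-2}\Lambda_{\alpha,0}(dx)$. Since $\rho_m\ge c\,m^\alpha$, the generator of $N$ applied to $\varphi$ is at most $-c\,\varphi^{1+\alpha/\nu}$. By Jensen's inequality, $y(t)=\E[\varphi(N_t)]$ satisfies $y'\le-c\,y^{1+\alpha/\nu}$. Hence $y(t)\le Ct^{-\nu/\alpha}$, whatever the value of $k$.

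We can therefore take $\varepsilon_K=C\,\E[T_{K+1}^{-\nu/\alpha}]$. This is finite for large $K$, and it decreases to $0$ because $T_r$ increases to infinity.
\end{proof}

\subsection{Clades seen by a sub-sample}
Lemma \ref{lem:clade} gives the expected number of clades which separate a given set of leaves from another. We need the probability that there is at least one. We get it by giving the clades weights whose sum along an ancestral line has mean close to $1$.

\begin{lem}\label{lem:trace}
Consider a $\Lambda$-tree on a set $V$ of size $n$. Let $J\subsetneq I\subset V$ with $|J|\ge2$, and let $D$ be the smallest clade containing $J$. For every $K\ge2$:
\[
\bigl|\P(D\cap I=J)-q_{|I|,|J|}\bigr|\le2\varepsilon_K+\Bigl(1\wedge\frac K{n-1}\Bigr)+\E\Bigl[1\wedge\frac K{n-|D|};\ D\cap I=J\Bigr].
\]
\end{lem}

\begin{proof}
We begin with a remark on the forest $\bP_{V'}$, where $|V'|=r+1$. Fix two leaves $x$ and $y$. The clades which contain $x$ and have fewer than $K$ points in their complement are nested. The union of their complements therefore has fewer than $K$ points. By exchangeability:
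\begin{equation}\label{eq:small}
\bP_{V'}\bigl(\exists A\in\ch:\ x\in A,\ y\notin A,\ |V'\setminus A|<K\bigr)\le K/r .
\end{equation}

Let $\ca=\{A\subset V;\ A\cap I=J\}$. For $A\in\ca$ with $n-|A|\ge K$, let $\omega(A)$ be the probability under $\bP_{V/A}$ that the smallest clade containing the leaf $A$ meets $I\setminus J$. Set $\omega(A)=0$ for the other $A\in\ca$. We compute in two ways the expectation of:
\[
\Theta=\sum_{A\in\ca\cap\ch}\omega(A).
\]

Let $\Phi=\sum_{A\in\ca}q_{n,|A|}\,\omega(A)$. This is the probability under $\bP_V$ that $\ca\cap\ch$ is non-empty and that its largest element misses at least $K$ points. By Lemma \ref{lem:gamma}, the shapes under the laws $\bP_V$ are consistent under restriction, so $\bP_V(\ca\cap\ch\neq\emptyset)=q_{|I|,|J|}$. With \eqref{eq:small} and Lemma \ref{lem:clade}, we get:
\[
0\le q_{|I|,|J|}-\Phi\le1\wedge\frac K{n-1},\qquad |\E[\Theta]-\Phi|\le\varepsilon_K .
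\]

For $D_0\in\ca$, let:
\[
\Phi(D_0)=\sum_{A\in\ca,\ A\supset D_0}q_{n-|D_0|+1,\,|A|-|D_0|+1}\;\omega(A).
\]
Under $\bP_{V/D_0}$, consider the leaf $D_0$ and the clades which contain it, and take the largest of these sets which avoids $I\setminus J$. Then $\Phi(D_0)$ is the probability that this set misses at least $K$ points. By \eqref{eq:small}:
\[
0\le1-\Phi(D_0)\le1\wedge\frac K{n-|D_0|}\cdot
\]
The event $\{D=D_0\}$ depends only on the weights inside $D_0$. By Lemma \ref{lem:collapse}, we can apply Lemma \ref{lem:clade} to $\mu/D_0$ conditionally on this event. This gives $|\E[\Theta\mid D=D_0]-\Phi(D_0)|\le\varepsilon_K$.

Finally, $\Theta=0$ if $D\notin\ca$. Hence $|\Phi-\E[\Phi(D);\,D\in\ca]|\le2\varepsilon_K$, and the result follows.
\end{proof}

\subsection{End of the proof}
Let $\ch_n$ be the shape of $\mu_n$. By Lemma \ref{lem:na}, each $\mu_n$ is a $\Lambda$-tree. Fix $k$, and let $J_1,\dots,J_l$ be distinct proper subsets of $[k]$, each with at least two points. Assume that they are pairwise nested or disjoint, and list them by increasing size. Let:
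\[
F_i=\{J_1,\dots,J_i\in\ch_k\},\qquad 0\le i\le l .
\]
By inclusion-exclusion, the probabilities $\P(F_l)$, for all such families, determine the law of $\ch_k$. The stable forest satisfies the assumptions of the theorem, by Theorem \ref{th:clock}. So it is enough to show that $\P(F_l)$ depends only on $\alpha$, $\kappa$ and the family.

For $n\ge k$, let $D_i$ be the smallest clade of $\ch_n$ containing $J_i$. By consistency of the $\mu_n$, we have $J_i\in\ch_k$ if and only if $D_i\cap[k]=J_i$. On $F_i$, let $n_i$ be the number of points left from $[n]$ once $D_1,\dots,D_i$ have been collapsed. We set $n_0=n$.

We claim that, for all $i$ and $M$:
\begin{equation}\label{eq:large}
\lim_{n\to\infty}\P(F_i,\ n_i\le M)=0 .
\end{equation}
Let $F'_i$ be the event that the first $i$ mergers of $\Pi^{[k]}$ create $J_1,\dots,J_i$. Its conditional probability given $\mu_n$ depends only on $\mu_k$, and is positive on $F_i$. On $F'_i$, just after the $i$-th of these mergers, $\Pi^{[n]}$ has at most $n_i$ blocks, while $\Pi^{[k]}$ has at least two.

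The jump chain of $\Pi^{[n]}$ is that of the $\Lambda$-coalescent. Since $\int x^{-1}\Lambda(dx)<\infty$, the $\Lambda$-coalescent on $\N^*$ keeps infinitely many singletons until the atom at $1$, if there is one, merges all blocks \cite{pitman}. Hence:
\[
\E\bigl[\P(F'_i\mid\mu_k);\ F_i,\ n_i\le M\bigr]=\P(F'_i,\ n_i\le M)\longrightarrow0,
\]
which gives \eqref{eq:large}.

Now condition on $F_{i-1}$ and on $D_1,\dots,D_{i-1}$. By Lemma \ref{lem:collapse}, applied $i-1$ times, collapsing these clades leaves a $\Lambda$-tree on $n_{i-1}$ points. Let $I$ and $J$ be the images of $[k]$ and $J_i$ in this tree. Their sizes depend only on the family, and $2\le|J|<|I|$. The smallest clade containing $J$ is the image of $D_i$, and on $F_i$ its complement has $n_i-1$ points. Lemma \ref{lem:trace} yields:
\begin{multline*}
\bigl|\P(F_i)-q_{|I|,|J|}\,\P(F_{i-1})\bigr|\\
\le2\varepsilon_K+\E\Bigl[1\wedge\frac K{n_{i-1}-1};\,F_{i-1}\Bigr]+\E\Bigl[1\wedge\frac K{n_i-1};\,F_i\Bigr].
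\end{multline*}
The left side depends neither on $n$ nor on $K$. We let $n\to\infty$, using \eqref{eq:large}, and then $K\to\infty$. This gives $\P(F_i)=q_{|I|,|J|}\,\P(F_{i-1})$. So $\P(F_l)$ is a product of factors which do not depend on the tree. \qed

\end{document}
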